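\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathscr C}
\newcommand{\dO}{\mathcal O}
\newcommand{\BK}{\mathscr{BK}}
\newcommand{\BKbar}{\overline{\mathscr{BK}}}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{conjecture}[proposition]{Conjecture}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
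\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Base divisors via semicontinuity]{Base divisors on irreducible
symplectic varieties via semicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rie\ss' description of the big and nef line bundles
with a base divisor on an irreducible symplectic variety, under her original
assumptions. It consists in comparing the number of sections of a line bundle
of positive square with its Euler characteristic. Wall divisors, the global
Torelli theorem, the minimal model program and Markman's theory of prime
exceptional divisors are not needed.
\end{abstract}

\maketitle

\section*{Introduction}

Among the varieties with trivial canonical bundle, the irreducible symplectic
ones are the closest relatives of K3 surfaces. Their second cohomology carries
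a quadratic form $q$ which takes over the role of the intersection form, and
the Euler characteristic of a line bundle $A$ is a polynomial $RR_X(q(A))$ in
its square. One may therefore hope to study their linear systems as one does on
K3 surfaces, where the following is classical.

\begin{proposition*}[{\cite{May72}}]
A big and nef line bundle on a K3 surface fails to be globally generated
precisely when it can be written as $mE+C$ with $m\geq2$, for a smooth elliptic
curve $E$ and a smooth rational curve $C$ with $(E,C)=1$. Its base locus is
then $C$.
\end{proposition*}

Rie\ss\ \cite[Theorem 4.7]{Rie23} extended this to base divisors in all
dimensions. The purpose of this article is to give a simpler proof of her
result.

\begin{theorem*}[see Theorem \ref{thm:main}]
Let $X$ be an irreducible symplectic variety of dimension $2n$. Assume that
$RR_X$ is strictly monotonic on $\bZ_{\geq0}$ and that $X$ satisfies
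Conjecture \ref{conj:RLF} on rational Lagrangian fibrations. A big and nef line
bundle $H$ on $X$ has a base divisor precisely when $H=mL+F$ for an integer
$m\geq2$, a primitive movable line bundle $L$ and a prime divisor $F$ with
\[
q(L)=0,\qquad q(F)<0,\qquad (L,F)_q>0,\qquad RR_X(q(H))=\binom{m+n}{n}.
\]
The fixed divisor of $|H|$ is then $F$, and moreover $q(F)=-2(L,F)_q$.
\end{theorem*}

The shortest earlier proof that we know of can be read off from the work of
Agostini and H\"oring \cite[Lemma 3.2, Corollary 3.3 and the end of Section
4]{AH25}, whose aim is to obtain results without the conjecture. It avoids the
sequences of reflections used in \cite{Rie23}, but it shares two substantial
ingredients with the original proof.
\begin{enumerate}
\item The equality $h^0(X,A)=\chi(X,A)$ for $A$ of positive square in the
closed birational K\"ahler cone \cite[Lemma 2.13]{Rie23}. This is obtained from
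a birational model on which $A$ is nef. The model comes from the theory of wall
divisors \cite{AV15}, and so from the global Torelli theorem, or alternatively
from the minimal model program \cite{HT09,MZ13}.
\item Markman's theorem that $q(E)$ divides $2(E,A)_q$ for every prime divisor
$E$ of negative square and every line bundle $A$ \cite[Corollary 3.6]{Mar13}.
Its proof starts from Druel's contraction of $E$ \cite{Dru11}, which requires
the minimal model program.
\end{enumerate}

We quote neither of these. The proof is based instead on the following
statement.

\begin{proposition*}[see Propositions \ref{prop:lower} and \ref{prop:equal}]
Every line bundle $A$ in the positive cone of an irreducible symplectic variety
$X$ satisfies $h^0(X,A)\geq RR_X(q(A))$. Equality holds if $(A,D)_q\geq0$ for
all prime divisors $D$.
\end{proposition*}

There are two simplifications. First, the equality in (1) does not require a
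model on which $A$ is nef: Kawamata--Viehweg vanishing already applies on a
model where a class close to $A$ is ample. Second, the inequality, which is
just semicontinuity, makes (2) unnecessary. If a prime divisor $E$ were too
negative, then adding $E$ to a suitable line bundle would increase the square
without producing new sections (Lemma \ref{lem:adj}), and the proposition
forbids this. All that we import about irreducible symplectic varieties is the
basic theory of \cite{Huy99,Huy03}, on which the earlier proofs rest as well.

The outline of the final step is not new. The idea of comparing $H$ with its
movable part by means of $RR_X$ is due to Rie\ss, who adapted it from K3
surfaces. Claim \ref{claim} is \cite[Lemma 3.2]{AH25}, which condenses a
computation of \cite[Section 5]{Rie23}, and the idea of looking at $|L+F|$
appears in \cite[Section 4]{AH25}.

Section \ref{sec:basic} lists the facts that we quote, and the proposition
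above is proved in Section \ref{sec:sections}. We state the theorem in Section
\ref{sec:main}, prove it in Section \ref{sec:proof}, and comment on the present
status of its assumptions in Section \ref{sec:assumptions}.

\section{Standard facts on irreducible symplectic varieties}\label{sec:basic}

Throughout, $X$ is an \emph{irreducible symplectic variety} of dimension $2n$,
that is, a simply connected complex projective manifold whose holomorphic
two-forms are the multiples of one symplectic form. Its K\"ahler deformations,
which need not be projective, are called \emph{hyperk\"ahler manifolds}. We
identify $\Pic(X)$ with the lattice of integral $(1,1)$-classes.

Let $q$ be the Beauville--Bogomolov--Fujiki form and $(\ ,\ )_q$ the
corresponding integral bilinear form; see \cite[Section 1]{Huy99}. On
$H^{1,1}(X,\bR)$ it has signature $(1,b_2-3)$. Hence the orthogonal complement
of a class of positive square in this space is negative definite, a fact we
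call the \emph{index theorem}. The \emph{positive cone} $\cC_X$ is the
component of $\{q>0\}\subseteq H^{1,1}(X,\bR)$ which contains the K\"ahler
classes. It contains all big and nef line bundles.

For a symplectic form $\sigma$, the pairing of two $(1,1)$-classes
$\alpha,\beta$ is a fixed positive multiple of
$\int_X\alpha\beta(\sigma\bar\sigma)^{n-1}$. Consequently
\begin{equation}\label{eq:distinct}
(D,E)_q\geq0\quad\text{for distinct prime divisors }D,E
\end{equation}
(see also \cite[Proposition 4.2(ii)]{Bou04}).

\begin{definition}
A line bundle $A$ is \emph{movable} if $|A|$ is non-empty and has no fixed
component. It is \emph{$q$-nef} if $(A,D)_q\geq0$ for every prime divisor $D$.
\end{definition}

\begin{remark}\label{rem:qnef}
Let $A$ be a line bundle and $E$ a prime divisor. The following are immediate
from \eqref{eq:distinct}.
\begin{enumerate}
\item[(a)] Movable line bundles are $q$-nef. Hence so are ample ones and, in
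the limit, nef ones.
\item[(b)] If $A$ is $q$-nef, $a\in\bZ_{\geq0}$ and $(A+aE,E)_q\geq0$, then
$A+aE$ is $q$-nef.
\item[(c)] If $(A,E)_q<0$, then every member of $|A|$ contains $E$, so
$h^0(X,A)=h^0(X,A-E)$.
\item[(d)] A sum of effective and $q$-nef classes pairs non-negatively with
ample classes. It therefore lies in $\cC_X$ if its square is positive, and in
$\overline{\cC_X}$ if its square is zero.
\end{enumerate}
\end{remark}

We use the following results of Huybrechts.

\begin{theorem}[{\cite[1.11]{Huy99}}]\label{thm:RR}
There is a polynomial $RR_X\in\bQ[x]$ of degree $n$, invariant under
deformations of $X$, such that $\chi(X,A)=RR_X(q(A))$ for all $A\in\Pic(X)$.
Its leading coefficient is positive and $RR_X(0)=\chi(X,\dO_X)=n+1$.
\end{theorem}

\begin{theorem}[{\cite[Section 1, Theorem 3.11 and Erratum]{Huy99}}]
\label{thm:defo}
For $A\in\Pic(X)$ with $q(A)>0$, the pairs $(X_t,A_t)$ for which $X_t$ has
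Picard rank one are dense in the local deformation space of $(X,A)$. A
hyperk\"ahler manifold with a line bundle of positive square is projective.
\end{theorem}

By a \emph{model} of $X$ we mean an irreducible symplectic variety $X'$ with a
birational map $X\dashrightarrow X'$. Transforms of divisors and classes to
$X'$ are marked with a prime.

\begin{theorem}[{\cite[Lemma 2.6 and Theorem 4.6]{Huy99}}]\label{thm:models}
For every model $X'$, the map $X\dashrightarrow X'$ is an isomorphism in
codimension one and induces a Hodge isometry $H^2(X,\bZ)\cong H^2(X',\bZ)$, and
$X'$ is deformation equivalent to $X$. In particular $h^0(X,A)=h^0(X',A')$ and
$\chi(X,A)=\chi(X',A')$ for all $A\in\Pic(X)$.
\end{theorem}

The \emph{birational K\"ahler cone} $\BK_X\subseteq H^{1,1}(X,\bR)$ is the
union of the K\"ahler cones of all models.

\begin{theorem}[{\cite[Proposition 4.2]{Huy03}}]\label{thm:BK}
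The closure $\BKbar_X$ consists of the classes in $\overline{\cC_X}$ which pair
non-negatively with all uniruled divisors. In particular it contains every
$q$-nef line bundle of non-negative square.
\end{theorem}

Finally, let $\Delta$ be an effective $\bQ$-divisor on $X$. The pair
$(X,\Delta)$ is \emph{klt} if all coefficients of $K_{W/X}-p^*\Delta$ are
greater than $-1$ for one, and hence every, log resolution $p\colon W\to X$.
For any $\Delta$, the pair $(X,c\Delta)$ is klt when $c>0$ is small. As $K_X$
is trivial, Kawamata--Viehweg vanishing gives the following.

\begin{theorem}[{see \cite[Theorem 9.4.8]{Laz04}}]\label{thm:KV}
If $(X,\Delta)$ is klt and $A$ is a line bundle such that $A-\Delta$ is big and
nef, then $h^0(X,A)=\chi(X,A)$.
\end{theorem}

\section{Sections of line bundles in the positive cone}\label{sec:sections}

The results of this section hold for every $X$. The first one comes from the
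familiar device of deforming to Picard rank one, which goes back to Huybrechts.

\begin{proposition}\label{prop:lower}
If $A\in\Pic(X)\cap\cC_X$, then $h^0(X,A)\geq RR_X(q(A))$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:defo} there are arbitrarily small deformations $(X_t,A_t)$
of $(X,A)$ with $X_t$ projective of Picard rank one. By continuity $A_t$ stays
in the positive cone, so it is ample. Semicontinuity and Theorem \ref{thm:KV}
give
\[
h^0(X,A)\geq h^0(X_t,A_t)=\chi(X_t,A_t)=RR_X(q(A)).\qedhere
\]
\end{proof}

For the case of equality we have to pass from K\"ahler classes to ample ones.
This is well known (compare \cite[Theorem 7]{HT09}); here is a direct argument.

\begin{lemma}\label{lem:dense}
An open subset of $\Pic(X)_\bR$ which meets $\BKbar_X$ contains a rational
class that is ample on some model of $X$.
\end{lemma}

\begin{proof}
Let $\pi\colon H^{1,1}(X,\bR)\to\Pic(X)_\bR$ be the orthogonal projection. By
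Theorem \ref{thm:models} it is the same for all models $X'$. Integration over a
curve in $X'$ is a rational linear form on $H^2$ which vanishes on $H^{2,0}$,
so it is the pairing with an element of $\Pic(X')_\bQ$. Thus $\pi$ preserves
degrees on curves. It therefore maps the K\"ahler cone of $X'$ onto an open set
of nef classes, and these are ample. Since $\BKbar_X\cap\Pic(X)_\bR$ lies in
the closure of the open set $\pi(\BK_X)$, the lemma follows.
\end{proof}

As in \cite{HT09,MZ13}, we now regard a small multiple of $A$ as a klt
boundary. However, no minimal model program is run.

\begin{proposition}\label{prop:equal}
If $A\in\Pic(X)$ is $q$-nef and $q(A)>0$, then $h^0(X,A)=RR_X(q(A))$.
\end{proposition}

\begin{proof}
Since $A$ lies in the open cone $\cC_X$, it is the sum of the vectors of a
basis of $\Pic(X)_\bQ$ contained in $\cC_X$. Applying Proposition
\ref{prop:lower} to large multiples, we represent these vectors by effective
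$\bQ$-divisors $D_1,\dots,D_\rho$. Put $D\coloneqq\sum D_i$ and fix a rational
$c>0$ such that $(X,cD)$ is klt. The classes of the divisors
\[
N=\sum t_iD_i\qquad\text{with}\qquad\frac1{1+c}<t_i<1
\]
form an open subset of $\Pic(X)_\bR$. It contains a positive multiple of $A$,
so it meets $\BKbar_X$ by Theorem \ref{thm:BK}. By Lemma \ref{lem:dense} we may
choose rational $t_i$ and a model $X'$ such that $N'$ is ample. The divisor
$\Delta\coloneqq D-N$ then satisfies $0\leq\Delta\leq cN\leq cD$.

Let $p\colon W\to X$ and $r\colon W\to X'$ be a common log resolution of
$(X,D)$ and $(X',D')$. The divisor $r^*N'-p^*N$ is $p$-exceptional and $p$-nef,
hence $\leq0$ by the negativity lemma \cite[Lemma 3.39]{KM98}. Therefore
\[
r^*\Delta'\leq c\,r^*N'\leq c\,p^*N\leq c\,p^*D.
\]
Moreover $K_{W/X'}=K_{W/X}$, both being the unique member of $|K_W|$. So
$(X',\Delta')$ is klt because $(X,cD)$ is. As $A'-\Delta'\equiv N'$ is ample,
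Theorem \ref{thm:KV} gives $h^0(X',A')=\chi(X',A')$, and Theorem
\ref{thm:models} carries this back to $X$.
\end{proof}

\section{The main theorem}\label{sec:main}

One of the two assumptions of the theorem is that $X$ satisfies the following
form of the conjecture on rational Lagrangian fibrations.

\begin{conjecture}[{see \cite[Conjecture 4.4]{Rie23}}]\label{conj:RLF}
Every non-zero primitive $L\in\Pic(X)\cap\BKbar_X$ with $q(L)=0$ has
$h^0(X,L)=n+1$, and on some model $X'$ it is the pullback of an ample line
bundle under a Lagrangian fibration $\varphi\colon X'\to\bP^n$.
\end{conjecture}

A fibration has connected fibres, so the condition $h^0(X,L)=n+1$ forces
$L'=\varphi^*\dO(1)$. In view of Theorem \ref{thm:BK}, the conjecture thus
implies for every non-zero primitive $q$-nef $L$ with $q(L)=0$ that
\begin{equation}\label{eq:RLF}
kL\text{ is movable}\quad\text{and}\quad h^0(X,kL)=\binom{k+n}{n}
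\qquad\text{for all }k\geq1.
\end{equation}

\begin{theorem}[{\cite[Theorem 4.7]{Rie23}}]\label{thm:main}
Assume that $RR_X$ is strictly monotonic on $\bZ_{\geq0}$ and that $X$
satisfies Conjecture \ref{conj:RLF}. For a big and nef $H\in\Pic(X)$ the
following are equivalent.
\begin{enumerate}
\item[(i)] The fixed divisor of $|H|$ is non-zero.
\item[(ii)] One can write $H=mL+F$ with an integer $m\geq2$, a primitive
movable line bundle $L$ and a prime divisor $F$, such that $q(L)=0$, $q(F)<0$,
$(L,F)_q>0$ and $RR_X(q(H))=\binom{m+n}{n}$.
\end{enumerate}
In every decomposition as in {\rm(ii)}, $F$ is the fixed divisor of $|H|$, and
$q(F)=-2(L,F)_q$.
\end{theorem}

The last equality is not part of the statement in \cite{Rie23}. Before turning
to the proof, we note that it also shortens the computations in
\cite[Sections 8 and 9]{Rie23}.

\begin{corollary}[Rie\ss]
Let $n\geq2$ and let $H$ be a big and nef line bundle on $X$ with non-zero
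fixed divisor $F$. Then $X$ is not of Kum$^n$-type. If $X$ is of
K3$^{[n]}$-type, then $H=mL+F$ as above with $(L,F)_q=1$ and $q(F)=-2$.
\end{corollary}

\begin{proof}
Both types satisfy Conjecture \ref{conj:RLF} by \cite[Corollary 1.1]{Mat17}.
The value $RR_X(2x)$ is $\binom{x+n+1}{n}$ for K3$^{[n]}$-type and
$(n+1)\binom{x+n}{n}$ for Kum$^n$-type \cite[Examples 23.19 and 23.20]{GHJ03}.
So the theorem applies, and with $d\coloneqq(L,F)_q$ it gives
$RR_X(2(m-1)d)=\binom{m+n}{n}$. In the first case this means $d=1$. In the
second it is impossible, since $(n+1)\binom{m-1+n}{n}>\binom{m+n}{n}$ for
$m\geq2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

From now on $RR_X$ is strictly monotonic on $\bZ_{\geq0}$. It is then strictly
increasing there, because its leading coefficient is positive. The two
propositions of Section \ref{sec:sections} combine to show that a divisor which
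adds no sections cannot increase the square.

\begin{lemma}\label{lem:key}
Let $B\in\Pic(X)$ be $q$-nef with $q(B)>0$, and let $D$ be an effective divisor
with $h^0(X,B+D)=h^0(X,B)$. Then $2(B,D)_q+q(D)\leq0$.
\end{lemma}

\begin{proof}
Otherwise $q(B+D)>q(B)>0$. Then $B+D\in\cC_X$ by Remark \ref{rem:qnef}(d), and
Propositions \ref{prop:lower} and \ref{prop:equal} give the contradiction
\[
h^0(X,B+D)\geq RR_X(q(B+D))>RR_X(q(B))=h^0(X,B).\qedhere
\]
\end{proof}

The next lemma plays the role of the bound $E^2\geq-2$ for an irreducible curve
on a K3 surface. This is the point at which the earlier proofs invoke Markman's
theorem.

\begin{lemma}\label{lem:adj}
Let $L$ be a movable line bundle and $E$ a prime divisor with $(L,E)_q>0$. Then
$q(E)\geq-2(L,E)_q$.
\end{lemma}

\begin{proof}
Put $d\coloneqq(L,E)_q$ and $e\coloneqq-q(E)$, and suppose that $e>2d$. Then
there is a positive integer $k$ with $e/2<kd<e$. For a very ample line bundle
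$h$ consider
\[
B\coloneqq eh+kL+(h,E)_q\,E .
\]
We have $(B,E)_q=kd>0$, so $B$ is $q$-nef by Remark \ref{rem:qnef}(b). As
$B-eh$ is effective, $q(B)\geq(B,eh)_q\geq q(eh)>0$. On the other hand
$(B+E,E)_q=kd-e<0$, so $h^0(X,B+E)=h^0(X,B)$ by Remark \ref{rem:qnef}(c). Lemma
\ref{lem:key} now gives $2kd-e\leq0$, contrary to the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:KV} we have $h^0(X,H)=RR_X(q(H))>n+1$.

Suppose that (ii) holds. Then $h^0(X,mL)=h^0(X,H)$ by \eqref{eq:RLF}, so
$|H|=|mL|+F$. Since $mL$ is movable, $F$ is the fixed divisor of $|H|$. In
particular (i) holds, and $F$, $m$ and $L$ are determined by $H$.

Now suppose that (i) holds. Write $H=M+F$, where $F\neq0$ is the fixed divisor
and $M$ is movable with $h^0(X,M)=h^0(X,H)$.

\begin{claim}\label{claim}
Let $G$ be a divisor with $0\leq G\leq F$ such that $B\coloneqq M+G$ is $q$-nef
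and $q(B)>0$. Then $G=F$.
\end{claim}

Indeed, put $D\coloneqq F-G$, so that $H=B+D$. We have $h^0(X,B)=h^0(X,H)$, and
Lemma \ref{lem:key} reads $(B,D)_q+(H,D)_q\leq0$. Both terms are non-negative,
so both vanish, and so does their difference $q(D)$. Thus $D$ is isotropic and
orthogonal to $H$. By the index theorem the effective divisor $D$ has class
zero, which proves the claim.

\smallskip
As $M$ is effective and $q$-nef, $q(M)\geq0$, and the claim for $G=0$ shows
that $q(M)=0$. Since $h^0(X,M)>n+1$, we can write $M=mL$ with $m\geq1$ and
$L\neq0$ primitive. By \eqref{eq:RLF}, $L$ is movable and
\[
\binom{m+n}{n}=h^0(X,M)=RR_X(q(H))>n+1,
\]
whence $m\geq2$. By the index theorem $(L,F)_q=(L,H)_q\neq0$. As $L$ is
$q$-nef, some prime component $E$ of $F$ has $d\coloneqq(L,E)_q>0$.

Every member of $|L+E|$ contains $E$. Otherwise, adding $F-E$ and a general
member of $|(m-1)L|$ to it would give a member of $|H|$ which does not contain
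$F$. Hence $h^0(X,L+E)=h^0(X,L)=RR_X(0)$, and Proposition \ref{prop:lower}
rules out $q(L+E)>0$. This means $q(E)\leq-2d$, and with Lemma \ref{lem:adj} we
obtain
\[
q(E)=-2d<0 .
\]
It follows that
\[
(M+E,E)_q=(m-2)d\geq0\qquad\text{and}\qquad q(M+E)=2(m-1)d>0.
\]
So $M+E$ is $q$-nef by Remark \ref{rem:qnef}(b), and the claim for $G=E$ gives
$F=E$. This proves (ii) and the formula for $q(F)$.
\end{proof}

\section{Remarks on the assumptions}\label{sec:assumptions}

We have kept both assumptions of \cite{Rie23}, and nothing in this section was
used above.

The monotonicity of $RR_X$ is now known for every $X$, since Jiang
\cite[Theorem 1.1]{Jia23} proved that all coefficients of $RR_X$ are positive.

Conjecture \ref{conj:RLF} entered only through \eqref{eq:RLF}, and only for
line bundles with a movable multiple. These become nef on a model by
\cite[Theorem 1.2]{MZ13}. Recent preprints announce that nef isotropic line
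bundles are semiample \cite{EM26,Ope26a}, that the base of the resulting
fibration $\varphi$ is $\bP^n$ \cite{Ope26b}, and that $\varphi^*\dO(1)$ is
primitive \cite{KOS26,KV26}. Granting these results, the conclusion of Theorem
\ref{thm:main} holds for all irreducible symplectic varieties.

\end{document}
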